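\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algo}[theorem]{Algorithm}
\newtheorem{exam}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remk}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\newcommand{\sEnd}{\mathcal{E}nd\,}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\oo}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
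\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\dd}{\mathbf d}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}

\begin{document}

\title{Simple vector bundles on curves of arithmetic genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bodnarchuk, Drozd and Greuel extended Atiyah's classification of simple
vector bundles to reduced plane cubics. We show that on every projective
curve of arithmetic genus one, reduced or not, a simple bundle is determined
by its rank and determinant. We find the ranks and determinants that occur
on all reduced curves of genus one and on all fibers of minimal elliptic
surfaces with rational double points. On these fibers, which include the
non-reduced Kodaira fibers and all plane cubics, rank and degree only have
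to be coprime. On $m\ge5$ concurrent lines this condition is not sufficient,
which disproves a conjecture of Burban and Kreu\ss ler. There the exact
condition is given by an algorithm of Euclidean type.
\end{abstract}

\maketitle

\section{Introduction}

A vector bundle is \emph{simple} if all its endomorphisms are scalars.
Simple bundles on degenerate elliptic curves arise in the study of sheaves
on elliptic fibrations, and they produce solutions of Yang--Baxter equations
\cite{BK}. The model for their classification is the following theorem.

\begin{theorem}[\cite{Ati}, see also \cite{Oda}]\label{atiyah}
On an elliptic curve over an algebraically closed field, a simple vector
bundle of rank $r$ and determinant $L$ exists if and only if
$\gcd(r,\deg L)=1$. It is then unique.
\end{theorem}

Bodnarchuk, Drozd and Greuel \cite{BDG} proved the same statement for reduced
plane cubics. Burban and Kreu\ss ler conjectured that it holds on every
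reduced curve with trivial dualizing sheaf
\cite[``Comment on reducible curves'']{BK}. We settle this conjecture, and
we also treat curves that are not reduced or not Gorenstein.

We work over an algebraically closed field $k$ of characteristic $p\ge0$.
A \emph{curve of genus one} is any projective $k$-scheme $E$ of dimension one
with $h^0(\oo_E)=h^1(\oo_E)=1$. Let $C_1,\dots,C_N$ be its reduced irreducible
components and $\mu_1,\dots,\mu_N$ their multiplicities. We use the following
notation.
\begin{itemize}
\item A vector bundle $V$ has rank $r$ and \emph{multidegree}
$\dd=(d_1,\dots,d_N)$, where $d_i=\deg V|_{C_i}$.
\item Its \emph{degree} is $d=\chi(V)=\sum\mu_id_i$.
\item $\Pic^{\dd}(E)$ is the scheme of line bundles of multidegree $\dd$.
The Jacobian $\Pic^0(E)$ is a smooth connected group of dimension one
\cite[8.4, 9.2]{BLR}, so it is an elliptic curve, $\mathbb G_m$ or
$\mathbb G_a$.
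\item $\cM_E(r,\dd)$ is the set of isomorphism classes of simple bundles of
rank $r$ and multidegree $\dd$.
\end{itemize}
Uniqueness holds with no hypothesis on the curve.

\begin{theorem}\label{unique}
Let $E$ be any curve of genus one.
\begin{itemize}
\item[(i)] The map $\det\colon\cM_E(r,\dd)\to\Pic^{\dd}(E)$ is injective.
Its image $\Lambda$ is open and is a fine moduli space for $\cM_E(r,\dd)$.
\item[(ii)] The stabilizer in $\Pic^0(E)$ of a simple bundle of rank $r$ is
the $r$-torsion subgroup. If $\Lambda\neq\emptyset$, then the Jacobian acts
transitively and $\Lambda=\Pic^{\dd}(E)$, unless $\Pic^0(E)\cong\mathbb G_a$
and $p\mid r$. In the latter case the action is trivial.
\end{itemize}
\end{theorem}

Existence depends on the curve. Let $S$ be a normal surface with at most
rational double points, and let $S\to T$ be a flat projective morphism to a
smooth curve whose generic fiber is smooth of genus one. A curve $E$ of genus
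one is an \emph{elliptic fiber} if it is a scheme-theoretic fiber of such a
morphism and $K_S\cdot C_i=0$ for all $i$. All plane cubics are elliptic
fibers. So are all Kodaira fibers, including
$\mathrm I_n^*,\mathrm{II}^*,\mathrm{III}^*,\mathrm{IV}^*$ and the multiple
ones, except the wild fibers in characteristic $p>0$. Those have
$h^0(\oo_E)>1$ and carry no simple bundles.

\begin{theorem}\label{fibers}
Let $E$ be an elliptic fiber. Then $\cM_E(r,\dd)\ne\emptyset$ if and only if
$\gcd(r,d)=1$. In this case $\det\colon\cM_E(r,\dd)\to\Pic^{\dd}(E)$ is
bijective.
\end{theorem}

A reduced curve of genus one has a unique subcurve with trivial dualizing
sheaf, its \emph{core}. By \cite[Proposition 1.18]{Cat} and
\cite[Sections 2 and 3.1]{Smy}, the core is a smooth curve, a cycle
$\mathrm I_n$ with $n\ge1$, or one of the curves $E_m$ with $m\ge1$. The curve
$E_m$ is obtained by gluing $m$ projective lines, with affine coordinates
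$z_i$, at their origins. Its local ring at the singular point consists of the
tuples of germs $(f_i(z_i))$ with
\begin{equation}\label{ring}
f_1(0)=\dots=f_m(0),\qquad f_1'(0)+\dots+f_m'(0)=0 .
\end{equation}
Thus $E_1,E_2,E_3$ are the Kodaira fibers II, III, IV. For $m\geq3$ the curve
$E_m$ consists of $m$ general concurrent lines in $\PP^{m-1}$.

\begin{theorem}\label{reduced}
Let $E$ be a reduced curve of genus one. Then $\cM_E(r,\dd)\neq\emptyset$ if
and only if the following conditions hold:
\begin{itemize}
\item[(a)] $\gcd(r,d)=1$;
\item[(b)] $r$ divides $d_i$ for each component $C_i$ outside the core;
\item[(c)] if the core is $E_m$ with $m\ge5$, then Algorithm~\ref{algorithm}
accepts $r$ and the multidegree on the core.
\end{itemize}
In this case $\det\colon\cM_E(r,\dd)\to\Pic^{\dd}(E)$ is bijective.
\end{theorem}

\begin{coro}\label{conj}
The conjecture of Burban and Kreu\ss ler holds for smooth curves, for cycles
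and for $E_m$ with $m\le4$. On $E_m$ with $m\ge5$ its assertions on coprimality
and uniqueness hold, but its assertion on existence fails in every rank
$r\ge2$.
\end{coro}

For example, $E_m$ carries a simple bundle of rank $r$ and multidegree
$(1,\dots,1)$ precisely when $r\equiv\pm1\pmod m$.

We do not solve the existence problem for non-reduced curves that are not
elliptic fibers. Section~\ref{examples} shows that on such curves coprimality
is in general neither necessary nor sufficient.

Several cases were known before. Besides the reduced cubics of \cite{BDG},
cycles of projective lines were studied in \cite{BuDG} and by Opper
\cite{Opp}. Recently Peng \cite{Peng} treated the reduced locally planar
curves with trivial dualizing sheaf in every characteristic. He proves that
suitable Quot schemes with fixed determinant are irreducible and that the
general bundle has an endomorphism algebra of dimension $\gcd(r,d)$. This
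contains the classification of simple bundles on smooth curves, cycles and
$E_1,E_2,E_3$. For a class of related matrix problems, Bodnarchuk and Drozd
\cite{BD} showed that the bricks of a given dimension form at most one family.

Our uniqueness proof follows a familiar principle: an irreducible family
contains at most one rigid object. The existence proof for elliptic fibers
uses elementary modifications, as in the work of Langton \cite{Lan} and of
Friedman \cite{Fri} in rank two, together with the affine Weyl group of the
fiber. For smooth complex surfaces, it is closely related to the
non-emptiness statement in Bridgeland's theorem on moduli of stable sheaves
\cite[Theorem 1.1]{Bri}. On $E_m$ we use the gluing description of bundles
from \cite{BDG}, and translate simplicity into a condition on the index of a
Lie algebra. The index is computed by alternating two steps. One comes from
the algorithm of Derksen and Weyman \cite{DW} for the canonical decomposition
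of quiver representations. The other combines the formula of Ra\"\i s
\cite{Rai} with an analogue of the reflections of Hughes and Waschb\"usch
\cite{HW}.

\subsection*{Organization of the material}
Section~\ref{general} proves uniqueness. Section~\ref{surfaces} proves
Theorem~\ref{fibers}. In Section~\ref{core} we pass from a reduced curve to
its core. Section~\ref{matrix} derives the matrix problem for $E_m$, and
Section~\ref{reduction} solves it, which proves Theorem~\ref{reduced}.
Section~\ref{examples} contains examples and the proof of
Corollary~\ref{conj}. In Section~\ref{properties} we construct the universal
bundle and complete the proof of Theorem~\ref{unique}.

\section{General approach}\label{general}

Let $E$ be a curve of genus one. The \emph{cycle} of a coherent sheaf $B$ is
$\sum b_iC_i$, where $b_i$ is the length of $B$ at the generic point of $C_i$.
For a vector bundle $V$, the Riemann--Roch formula reads
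\[
\chi(V\otimes B)=r\chi(B)+\textstyle\sum b_id_i .
\]
A bundle on $\PP^1$ is \emph{balanced} if it has the form
$\oo(q-1)^a\oplus\oo(q)^{r-a}$. Equivalently, its endomorphism bundle has
no $H^1$.

\begin{lemma}\label{trace}
Let $V$ be simple. Then $\tr\colon H^1(\sEnd V)\to H^1(\oo_E)$ is bijective.
If $Z\subset E$ is a closed subscheme with $H^1(\oo_Z)=0$, then
$H^1(\sEnd V|_Z)=0$. In particular, $V$ is balanced on every component
isomorphic to $\PP^1$.
\end{lemma}

\begin{proof}
The trace $\sEnd V\to\oo_E$ is surjective in every characteristic, and $H^1$
is right exact on a curve. Since $\chi(\sEnd V)=0$, we have $h^1(\sEnd V)=1$.
This proves the first claim.

Let $I$ be the ideal of $Z$. Both maps
$H^1(I\otimes\sEnd V)\to H^1(I)\to H^1(\oo_E)$ are surjective. By the first
claim, $H^1(I\otimes\sEnd V)\to H^1(\sEnd V)$ is surjective too. Its cokernel
is $H^1(\sEnd V|_Z)$.
\end{proof}

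The next observation is due to Serre.

\begin{lemma}\label{serre}
Let $V$ be a bundle of rank $r$, and let $H$ be a sufficiently high power of
an ample line bundle. Then there is an exact sequence
\[
0\to\oo^{r-1}\to V\otimes H\to\det V\otimes H^r\to0 .
\]
\end{lemma}

\begin{proof}
In a globally generated bundle of rank at least two, the sections vanishing
at a given point have codimension at least two. Hence, on a curve, a general
section vanishes nowhere. Pass to the quotient and repeat.
\end{proof}

\begin{lemma}\label{rigid}
Let $T$ be a scheme of finite type over $k$. Let $\cV,\cW$ be bundles on
$E\times T$ whose determinants differ by a line bundle from $T$. If
$\cV_t\cong\cW_t$ is simple for a closed point $t$, then $\cV\cong\cW$ over a
neighborhood of $t$.
\end{lemma}

\begin{proof}
Shrink $T$ and fix an isomorphism $\delta\colon\det\cV\to\det\cW$. Let $\fm$
be the maximal ideal of $\oo_{T,t}$, and let $\varphi$ be an isomorphism
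$\cV\to\cW$ modulo $\fm^n$. The obstruction to lifting $\varphi$ modulo
$\fm^{n+1}$ lies in $H^1(\sEnd\cV_t)\otimes\fm^n/\fm^{n+1}$. Its trace is the
obstruction to lifting $\det\varphi$. Since $H^0(\oo_E)=k$, the map
$\det\varphi$ differs from $\delta$ by a unit of $\oo_{T,t}/\fm^n$, so it
lifts. By Lemma~\ref{trace}, $\varphi$ lifts as well.

The theorem on formal functions now gives a morphism $\cV\to\cW$ over a
neighborhood of $t$ which is invertible on $E\times\{t\}$. As $E$ is proper,
it is invertible over a smaller neighborhood.
\end{proof}

\begin{prop}\label{generic}
Let $V$ be simple, and let $W$ be any bundle with the same rank and
determinant. There is a bundle $\cV$ on $E\times\mathbb A^1$ with
$\cV_1\cong W$ and $\cV_t\cong V$ for all but finitely many $t$. If $W$ is
simple, then $W\cong V$.
\end{prop}

\begin{proof}
By Lemma~\ref{serre}, $V\otimes H$ and $W\otimes H$ are given by two classes
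in the same space $\Ext^1(\det V\otimes H^r,\oo^{r-1})$. Joining them by a
line gives a family $\cV$ with constant determinant, $\cV_0\cong V$ and
$\cV_1\cong W$. Apply Lemma~\ref{rigid} at $t=0$ to $\cV$ and the constant
family $V$. If $W$ is simple, the same argument at $t=1$ shows that the
general member is also isomorphic to $W$.
\end{proof}

\section{Elliptic fibers}\label{surfaces}

Let $E$ be an elliptic fiber. We replace the base by the spectrum of its
completed local ring $R=k[[t]]$, with fraction field $K$. Every bundle on $E$
lifts to $S$: the obstructions lie in $H^2$ of a curve, and Grothendieck's
existence theorem applies. A lift of a simple bundle is simple on the
geometric generic fiber, by semicontinuity, and has the same degree there.
So Theorem~\ref{atiyah} gives $\gcd(r,d)=1$.

Conversely, let $L$ be a line bundle on $E$ of degree $d$ coprime to $r$. We
construct a simple bundle of rank $r$ and determinant $L$. In view of
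Proposition~\ref{generic}, this will prove Theorem~\ref{fibers}.

\subsection{Elementary modifications}
Assume first that $S$ is regular. Write $E=eF$, where the coefficients of the
divisor $F$ have no common factor. By Zariski's lemma, a divisor $D$ supported
on $E$ has $D^2\le0$, with equality only for $D\in\ZZ F$. Since
$h^0(\oo_E)=1$, the $R$-module $H^1(\oo_S)$ is free of rank one.

The line bundle $\cN=\oo_F(-F)$ has order exactly $e$. Indeed, $\cN^e$ is
trivial. If $\cN^j$ were trivial with $0<j<e$, then $\oo_{(j+1)F}$ would have
a nonzero nilpotent section. Since $\chi(\oo_{(j+1)F})=0$ by adjunction, we
would get $h^1(\oo_{(j+1)F})\ge2$. This is impossible for a quotient of
$\oo_E$.

Let $\cV$ be a bundle of rank $r$ on $S$ which is simple on the generic fiber.
Then $H^0(\sEnd\cV)=R$, and $H^1(\sEnd\cV)$ has rank one. Let $\ell(\cV)$ be
the length of its torsion submodule. Multiplication by $t$ on $\sEnd\cV$ shows
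that
\[
\cV|_E\text{ is simple}\iff\ell(\cV)=0 .
\]

\begin{lemma}\label{modif}
Let $B$ be a quotient of $\cV$ which is supported on $E$, is pure of dimension
one and has cycle $D$. Then $\cV'=\ker(\cV\to B)$ is a vector bundle with
determinant $(\det\cV)(-D)$, and
\[
\ell(\cV')=\ell(\cV)+2\chi(\cV^\vee\otimes B)+D^2 .
\]
\end{lemma}

\begin{proof}
The kernel has depth two at closed points, so it is locally free. Its
determinant is computed at the generic points of $E$. Put
$\cP=\sHom(\cV,\cV')$. There are exact sequences
\begin{gather*}
0\to\cP\to\sEnd\cV\to G\to0,\qquad G=\cV^\vee\otimes B,\\
0\to\cP\to\sEnd\cV'\to G'\to0,\qquad G'=\sExt^1(B,\oo_S)\otimes\cV'.
\end{gather*}
They induce the same inclusion $H^0(\cP)\subset R$, say of colength $a$, and
the same trace map $\tau\colon H^1(\cP)\to H^1(\oo_S)$.

Define the defect of a map of $R$-modules as the length of its kernel minus
the length of its cokernel, when both are finite. It is additive under
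composition. The map $H^1(\cP)\to H^1(\sEnd\cV)$ has defect $\chi(G)-a$. The
trace $H^1(\sEnd\cV)\to H^1(\oo_S)$ is surjective and its kernel is the
torsion, so it has defect $\ell(\cV)$. Computing the defect of $\tau$ from
both sequences gives
\[
\chi(G)+\ell(\cV)=\chi(G')+\ell(\cV').
\]
Let $c=\det\cV$. Then $\chi(G)=r\chi(B)-c\cdot D$. By duality and
$K_S\cdot D=0$, the sheaf $\sExt^1(B,\oo_S)$ has cycle $D$ and Euler
characteristic $-\chi(B)$. Hence $\chi(G')=-r\chi(B)+(c-D)\cdot D$, and the
formula follows.
\end{proof}

Lift $L$ to a line bundle $\cL$ on $S$, and let $\Pi$ be the coset
$\cL+\sum\ZZ C_i$ in $\Pic S$, written additively. Every $x\in\Pi$ has
$x\cdot F=d/e$. Both $e$ and $d/e$ are coprime to $r$. Let $\Sigma\subset\Pi$
consist of the determinants of those bundles of rank $r$ on $S$ that are simple
on $E$. We show that $\Sigma=\Pi$.

\begin{lemma}\label{nonempty}
The set $\Sigma$ is not empty.
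\end{lemma}

\begin{proof}
By Theorem~\ref{atiyah}, the geometric generic fiber carries a simple bundle of
rank $r$ and determinant $\cL_{\bar K}$. By Lemma~\ref{serre}, this bundle
belongs to a family of extensions parametrized by an affine space defined over
$K$. Simplicity is an open condition and $K$ is infinite. So there is such a
simple bundle defined over $K$. It extends to a vector bundle on $S$: take the
double dual of any coherent extension. Choose an extension $\cV$ with
$\ell(\cV)$ minimal. Its determinant lies in $\Pi$.

By Lemma~\ref{modif}, every quotient $B$ of $\cV$ supported on $E$, with cycle
$D$, satisfies
\begin{equation}\label{ineq}
2\chi(\cV^\vee\otimes B)\ge-D^2\ge0 .
\end{equation}
Purity is not needed here, because a subsheaf of finite length only increases
the left side.

Put $W=\cV|_F$. Let $\varphi\colon W\to W\otimes\cN^j$ be nonzero, with image
$B$ and cokernel $B'$. Both $B$ and $B'(jF)$ are quotients of $\cV$, and
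twisting by $F$ does not change Euler characteristics. Moreover,
\[
\chi(\cV^\vee\otimes B)+\chi(\cV^\vee\otimes B')
=\chi(\sEnd W\otimes\cN^j)=0 .
\]
By \eqref{ineq} both summands vanish, and the cycle of $B$ has square zero.
So this cycle is $nF$ with $0<n\le r$, and $r\chi(B)=nd/e$. Hence $n=r$. The
kernel of $\varphi$ thus has finite length, so it is zero. Comparing Euler
characteristics shows that $\varphi$ is an isomorphism.

For $j=0$ we conclude that $\End W$ is a division algebra, so it equals $k$.
For $0<j<e$ an isomorphism would make $\cN^{jr}$ trivial, which it is not. So
$\Hom(W,W\otimes\cN^j)=0$ for these $j$. The sheaf $\sEnd\cV|_E$ is filtered by
the sheaves $\sEnd W\otimes\cN^j$ with $0\le j<e$. Therefore $\cV|_E$ is simple.
\end{proof}

\subsection{Reflections}
Tensoring with line bundles shows that $\Sigma$ is stable under adding
$\pm rC_i$. Since $eF=0$ in $\Pic S$ and $\gcd(e,r)=1$, it is also stable under
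adding $\pm F$. If $E$ is irreducible, this gives $\Sigma=\Pi$.

If $E$ is reducible, then each $C_i$ is a smooth rational curve with
$C_i^2=-2$, by adjunction. For a divisor $\beta$ supported on $E$ with
$\beta^2=-2$, let $s_\beta(x)=x+(x\cdot\beta)\beta$ be the associated
reflection.

\begin{lemma}\label{reflect}
If $0<\beta\le F$ and $\beta^2=-2$, then $s_\beta(\Sigma)=\Sigma$.
\end{lemma}

\begin{proof}
First let $\beta=C=C_i$. Let $\cV$ be simple on $E$, with determinant $x\in\Pi$.
Write $x\cdot C=rq-a$ with $0\le a<r$. By Lemma~\ref{trace},
$\cV|_C\cong\oo(q-1)^a\oplus\oo(q)^{r-a}$. The quotient $B=\oo_C(q-1)^a$ has
$\chi(\cV^\vee\otimes B)=a^2$, and its cycle $aC$ has square $-2a^2$. By
Lemma~\ref{modif}, the kernel of $\cV\to B$ is again simple on $E$. (Up to a
twist, this is the spherical twist of \cite{ST}.) Thus $x-aC\in\Sigma$, and
$s_C(x)=x-aC+rqC\in\Sigma$.

In general, choose $C=C_j$ with $\beta\cdot C<0$. Then $C\le\beta$ and
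$(\beta-C)^2=-4-2\beta\cdot C\le0$. If $\beta\cdot C=-2$, then $\beta-C$ is a
multiple of $F$, which forces $\beta=C$. Otherwise $\beta\cdot C=-1$. Then
$s_\beta=s_Cs_{\beta-C}s_C$, and we conclude by induction on $\beta$.
\end{proof}

A direct calculation gives
\[
s_{C_i}s_{F-C_i}(x)\equiv x+(x\cdot F)\,C_i\pmod{\ZZ F}.
\]
So $\Sigma$ is stable under adding $\pm(d/e)C_i$ as well as $\pm rC_i$. Hence
it is stable under adding $\pm C_i$, and $\Sigma=\Pi$. In particular
$\cL\in\Sigma$. This proves Theorem~\ref{fibers} for regular $S$.

\subsection{Rational double points}
Let $\rho\colon\widetilde S\to S$ be the minimal resolution and
$\widetilde E$ the closed fiber of $\widetilde S$. We have
$K_{\widetilde S}=\rho^*K_S$ and $\mathbf R\rho_*\oo_{\widetilde S}=\oo_S$,
hence $\mathbf R\rho_*\oo_{\widetilde E}=\oo_E$. So $\widetilde E$ is an
elliptic fiber on a regular surface, and $\rho^*L$ has degree $d$. Let
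$\widetilde V$ be the simple bundle of rank $r$ on $\widetilde E$ with
determinant $\rho^*L$.

Let $y$ be a singular point of $S$ and $Z=\rho^{-1}(y)\subset\widetilde E$ its
scheme-theoretic fiber. Then $H^1(\oo_Z)=0$, so triviality on $Z$ is an open
condition in families. The bundle $\oo^{r-1}\oplus\rho^*L$ is trivial on $Z$.
By Proposition~\ref{generic}, so is $\widetilde V$.

Lift $\widetilde V$ to a bundle $\cV$ on $\widetilde S$. Each sheaf
$\fm_y^n\cV/\fm_y^{n+1}\cV$ is a quotient of a sum of copies of $\oo_Z$, so it
has no $H^1$. By the theorem on formal functions, $\cV$ is trivial over a
neighborhood of $y$. Hence $\cV$ descends to $S$, and $\widetilde V=\rho^*V$
for a bundle $V$ on $E$. The projection formula gives $\End V=k$ and
$\det V\cong L$. This completes the proof of Theorem~\ref{fibers}.\qed

\begin{lemma}\label{list}
Elliptic curves, cycles $\mathrm I_n$, plane cubics and the curve $E_4$ are
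elliptic fibers.
\end{lemma}

\begin{proof}
The first two are Kodaira fibers. For a cubic $f=0$, take the surface $f+tg=0$,
where $g$ is a general cubic form. Along $t=0$ it is smooth except at the
points where $g$ meets a component of multiplicity $n>1$. There its equation
is $ux^n+ty=0$ with a unit $u$, which is a singularity of type $A_{n-1}$.

The curve $E_4\subset\PP^3$ is the cone over four general points of $\PP^2$.
So it is the intersection of two quadric cones $Q_1=Q_2=0$. Take the surface
$Q_1+tq_1=Q_2+tq_2=0$ with general quadrics $q_1,q_2$. Along $t=0$ it is smooth
away from the vertex. Eliminating $t$ at the vertex gives the equation
$q_2Q_1-q_1Q_2=0$. Its quadratic part is a general conic through the four
points, hence is smooth. So the singularity has type $A_1$.

In both cases $K_S|_E=\omega_E$ is trivial.
\end{proof}

\section{Reduced curves and their cores}\label{core}

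Let $E$ be a reduced curve of genus one. Take a nonzero section of $\omega_E$,
and let $E^c$ be its support. The section defines an injection
$\oo_{E^c}\to\omega_{E^c}$. Since $h^0(\omega_{E^c})\le h^0(\omega_E)=1$, the
curve $E^c$ is connected of genus one. Both sheaves have Euler characteristic
zero, so the injection is an isomorphism. Conversely, a subcurve with trivial
dualizing sheaf is the support of a section of $\omega_E$. So $E^c$ is the
unique such subcurve, the core.

\begin{prop}\label{tails}
If $r\nmid d_i$ for some component $C_i\not\subset E^c$, then $\cM_E(r,\dd)$
is empty. Otherwise restriction is a bijection
$\cM_E(r,\dd)\to\cM_{E^c}(r,\dd|_{E^c})$.
\end{prop}

\begin{proof}
Add the components to $E^c$ one at a time, keeping the curve connected. Each
intermediate curve has genus one. If $C$ meets the previous curve $E'$ in a
scheme of length $n\ge1$, then
\[
p_a(E'\cup C)=p_a(E')+p_a(C)+n-1 .
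\]
So $C\cong\PP^1$ and $n=1$. For a bundle $V$ on $E'\cup C$ we get an exact
sequence
\[
0\to\sEnd V|_C(-1)\to\sEnd V\to\sEnd V|_{E'}\to0 .
\]
If $V$ is simple, then the first term has no sections, which means that
$V|_C\cong\oo(q)^r$ for some $q$. If $V|_C\cong\oo(q)^r$, then the first term
has no cohomology, and $\End V=\End(V|_{E'})$. Finally, any bundle of rank $r$
on $E'$ can be glued to $\oo_C(q)^r$, and the result is unique up to
isomorphism.
\end{proof}

The case $r=1$ identifies $\Pic^{\dd}(E)$ with $\Pic^{\dd|_{E^c}}(E^c)$.
Under condition (b), the degrees on $E$ and on $E^c$ are congruent modulo $r$.
So Theorem~\ref{fibers} and Lemma~\ref{list} prove Theorem~\ref{reduced}
unless the core is $E_m$ with $m\geq5$. It remains to treat the curves $E_m$
themselves.

\section{Matrix problem for the curves $E_m$}\label{matrix}

Let $E=E_m$ with $m\ge2$, so that every $C_i$ is a projective line. After a
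twist by a line bundle we may assume that $0\le d_i<r$. By Lemma~\ref{trace},
a simple bundle restricts to $\oo^{r-d_i}\oplus\oo(1)^{d_i}$ on $C_i$. We
describe all bundles with these restrictions.

Let $X$ be a vector space of dimension $r$, with subspaces $X_i$ of dimension
$d_i$. We regard $U=(X;X_1,\dots,X_m)$ as a representation of the quiver $Q$
with vertices $0,1,\dots,m$ and arrows $i\to0$. Let $V_i$ be the sheaf of
$X$-valued functions on $C_i$ that are regular for $z_i\ne\infty$ and have at
most a simple pole at infinity, with polar coefficient in $X_i$. Then
$V_i\cong\oo^{r-d_i}\oplus\oo(1)^{d_i}$. For $M\in\End X$, define
$V(U,M)\subset\bigoplus V_i$ by the conditions
\begin{equation}\label{glue}
f_1(0)=\dots=f_m(0),\qquad f_1'(0)+\dots+f_m'(0)=Mf_1(0).
\end{equation}

By \eqref{ring}, this is a vector bundle. A frame at the singular point is
given by the sections $(x+z_iM_ix)_i$, with $x$ in a basis of $X$, for any
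decomposition $M=\sum M_i$. Conversely, let $V$ have the above restrictions.
Take for $X$ its fiber at the singular point, and for $X_i$ the fiber of the
subbundle $\oo(1)^{d_i}$. Identify $V|_{C_i}$ with $V_i$, by the identity at
$z_i=0$. A local frame of $V$ then has the displayed form to first order, so
$V\cong V(U,M)$.

The determinant of $V(U,M)$ is the subsheaf of $\bigoplus\oo_{C_i}(d_i\infty)$
defined by \eqref{glue} with the scalar $\tr M$ in place of $M$. By the same
frame argument, every line bundle of multidegree $\dd$ is obtained in this way
from some scalar.

For a finite-dimensional algebra $A$ and $\xi\in A^*$, put
\[
A_\xi=\{a\in A:\xi([a,A])=0\},\qquad \ind A=\min_\xi\dim A_\xi .
\]
This is the index of $A$ as a Lie algebra. It is positive, since $1\in A_\xi$.

\begin{prop}\label{endo}
Let $A=\End U$ and $\xi(a)=\tr(Ma)$. Then
\[
\dim\End V(U,M)=\dim\Ext^1(U,U)+\dim A_\xi .
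\]
\end{prop}

\begin{proof}
Let $\fp_i\subset\End X$ be the stabilizer of $X_i$, and put
$\fn_i=\Hom(X/X_i,X_i)$. For the trace form, $\fn_i=\fp_i^\perp$. Since
$A=\bigcap\fp_i$, we have $\sum\fn_i=A^\perp$.

The endomorphisms of $V_i$ are the matrices $a_i+z_in_i$ with $a_i\in\fp_i$ and
$n_i\in\fn_i$. A tuple of them preserves \eqref{glue} if and only if all $a_i$
equal the same element $a\in A$ and $[M,a]=\sum n_i$. Since
$\tr([M,a]b)=\xi([a,b])$, this equation is solvable exactly when $a\in A_\xi$.
The solutions form a coset of the kernel of $\bigoplus\fn_i\to\End X$. This
kernel is dual to the cokernel of
\begin{equation}\label{complex}
\End X\longrightarrow\textstyle\bigoplus_i\Hom(X_i,X/X_i),
\end{equation}
which is $\Ext^1(U,U)$.
\end{proof}

We call $U$ \emph{rigid} if $\Ext^1(U,U)=0$.

\begin{coro}\label{criterion}
The set $\cM_E(r,\dd)$ is non-empty if and only if $Q$ has a rigid
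representation $U$ of dimension $(r;d_1,\dots,d_m)$ with $\ind\End U=1$. In this
case
\begin{equation}\label{tits}
\textstyle\sum_i d_i(r-d_i)\le r^2-1 .
\end{equation}
If moreover $\gcd(r,d)=1$, then every line bundle of multidegree $\dd$ is the
determinant of a simple bundle of rank $r$.
\end{coro}

\begin{proof}
A rigid representation has an open orbit in its representation space, so its
maps are injective. Every $\xi\in A^*$ comes from some $M$. The first claim
therefore follows from Proposition~\ref{endo}. For rigid $U$ the map
\eqref{complex} is surjective and kills the scalars, which gives \eqref{tits}.

The traces of $A$ on $X,X_1,\dots,X_m$ vanish on commutators. So adding a
combination of them to $\xi$ does not change $A_\xi$. Their values at $1$ are
$r,d_1,\dots,d_m$. If $\gcd(r,d)=1$, these are not all zero in $k$. Hence
$\tr M=\xi(1)$ can be given any value.
\end{proof}

\section{Reduction algorithm}\label{reduction}

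Equip $\ZZ^2$ with the form $\langle(r,d),(r',d')\rangle=rd'-dr'$. A \emph{word}
is a sequence $v_1^{a_1}\cdots v_s^{a_s}$ of nonzero vectors
$v_j\in\ZZ_{\ge0}^2$, called letters, with positive integer exponents $a_j$.
Letters with exponent zero are deleted. Equal neighbors are not merged.

\begin{algo}\label{algorithm}
Given $(r,\dd)$, replace each $d_i$ by its residue in $\{0,\dots,r-1\}$. Start
with the word
\[
(0,1)^{d_1}\cdots(0,1)^{d_m}(1,0)^r,
\]
and repeatedly apply the first of the following rules that is applicable.
\begin{itemize}
\item[(R)] Suppose there are neighbors $v^aw^b$ with $h=\langle w,v\rangle>0$,
and choose any such pair. If $a^2+b^2\le hab$, \emph{reject}. Otherwise define
a sequence by $y_{n+1}=hy_n-y_{n-1}$, starting from
\[
(y_{-1},y_0)=(-v,w)\ \text{ if }a\le b,\qquad
(y_{-1},y_0)=(-w,v)\ \text{ if }a>b .
\]
Take the least $n\ge0$ such that $av+bw=a'y_n+b'y_{n+1}$ with integers
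$a',b'\ge0$. Replace $v^aw^b$ by $y_n^{a'}y_{n+1}^{b'}$ if $a\le b$, and by
$y_{n+1}^{b'}y_n^{a'}$ if $a>b$.
\item[(C)] If $\langle v_1,v_s\rangle>0$, move $v_s^{a_s}$ to the front.
\item[(S)] Stop. \emph{Accept} if $s=1$ and $a_1=1$, and \emph{reject} otherwise.
\end{itemize}
\end{algo}

For $h=1$, rule (R) is one subtraction in Euclid's algorithm: it gives
$w^{b-a}(v+w)^a$ or $(v+w)^bv^{a-b}$. The existence of $n$ in general is part
of Lemma~\ref{stepR}. When (R) does not apply, the slopes of the letters are
non-decreasing. When (C) does not apply either, all slopes are equal.

\begin{theorem}\label{correct}
Let $m\geq2$. The algorithm terminates, and it accepts $(r,\dd)$ if and only if
$\cM_{E_m}(r,\dd)\ne\emptyset$. If it accepts, then $\gcd(r,d)=1$.
\end{theorem}

\subsection{Realizations of words}
Let $\cD$ be the bounded derived category of representations of $Q$. An
\emph{exceptional sequence} in $\cD$ is a sequence $(P_1,\dots,P_s)$ with
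$\Hom^*(P_j,P_j)=k$ and $\Hom^*(P_j,P_i)=0$ for $i<j$.

In such a sequence each space $\Hom^*(P_i,P_j)$ is concentrated in a single
degree. To see this, shift the two objects so that they are representations.
By \cite[Lemma 4.1]{HR}, a nonzero map $P_i\to P_j$ is injective or surjective.
If there is one, then $\Ext^1(P_i,P_j)$ is a quotient of $\Ext^1(P_j,P_j)$ or
of $\Ext^1(P_i,P_i)$, so it vanishes.

A \emph{realization} of the word $v_1^{a_1}\cdots v_s^{a_s}$ is an exceptional
sequence such that, for $i<j$, the space $\Hom^*(P_i,P_j)$ lies in degrees $0$
and $1$ and has Euler characteristic $\langle v_i,v_j\rangle$. Let $\cF$ be the
class of iterated extensions with factors $P_s^{a_s},\dots,P_1^{a_1}$, listed
from subobject to quotient. The realization is \emph{good} if $\cF$ contains a
rigid object $U$ with $\ind\End U=1$.

The initial word is realized by the simple representations at the vertices
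$1,\dots,m,0$, omitting those with $d_i=0$. Here $\cF$ consists of all
representations of dimension $(r;d_1,\dots,d_m)$. By Corollary~\ref{criterion},
this realization is good if and only if $\cM_{E_m}(r,\dd)\neq\emptyset$.

Between iterated extensions of the $P_j$, morphisms exist only in degrees $0$
and $1$. Consider a triangle $U'\to U\to U''\xrightarrow{\gamma}U'[1]$ of such
objects with $\Hom^*(U',U'')=0$. It gives an exact sequence
\begin{multline}\label{les}
0\to\Hom(U'',U')\to\End U\to\End U'\times\End U''
\xrightarrow{\ \partial\ }\Ext^1(U'',U')\\
\to\Ext^1(U,U)\to\Ext^1(U',U')\oplus\Ext^1(U'',U'')\to0,
\end{multline}
where $\partial(\alpha,\beta)=\alpha\gamma-\gamma\beta$.

\begin{lemma}\label{stepR}
Fix a realization of a word to which \textup{(R)} applies. If the rule rejects,
then the realization is not good. Otherwise the new word is defined and has a
smaller sum of exponents, and it has a realization which is good if and only if
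the given one is.
\end{lemma}

\begin{proof}
Let $P,P'$ be the objects corresponding to $v,w$. Then $\Hom^*(P,P')$ is
$h$-dimensional and lies in degree $1$. So the extensions $Y$ of $P^a$ by
$P'^{\,b}$ correspond to the representations of dimension $(a,b)$ of the quiver
with two vertices and $h$ parallel arrows. This correspondence respects $\Hom$
and $\Ext^1$.

We use the known description of rigid representations of this quiver
\cite[\S2.6]{Kac}. For $a,b>0$ there is one if and only if $a^2+b^2>hab$. It is
unique and is not semisimple. It is a direct sum $Y_0$ of copies of two
consecutive indecomposables $W,W'$ in the preprojective series, if $a\le b$, or
in the preinjective series, if $a>b$. The pair $(W,W')$ is exceptional, and
$\Hom^*(W,W')$ is $h$-dimensional and lies in degree $0$. If a dimension vector
$(a,b)$ is written as $av+bw$, then these series have dimension vectors $y_n$.
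Thus (R) records the summands of $Y_0$, in the order $W,W'$, with their
multiplicities. Their number is less than $a+b$.

Replacing $P,P'$ by $W,W'$ gives an exceptional sequence whose members are
iterated extensions of the old ones. By bilinearity of the Euler form, it
realizes the new word. Since $\Ext^1(W,W')=0$, its class $\cF'$ consists of the
objects of $\cF$ whose subquotient $Y$ is isomorphic to $Y_0$.

If $U\in\cF$ is rigid, then applying \eqref{les} twice shows that its
subquotient $Y$ is rigid. So $\cF$ has no rigid object if $a^2+b^2\le hab$.
Otherwise $\cF$ and $\cF'$ have the same rigid objects.
\end{proof}

\begin{lemma}\label{stepC}
Fix a realization of a word to which \textup{(C)} is applied. Then the new word
has a realization which is good if and only if the given one is.
\end{lemma}

\begin{proof}
The slopes are non-decreasing, so there are no extensions between the $P_j$.
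Put $T=\bigoplus_{j<s}P_j^{a_j}$ and $T'=P_s^{a_s}$. Then $\cF$ consists of the
single rigid object $T\oplus T'$. Its endomorphism algebra is
\[
A=\fq\oplus\fr,\qquad \fq=\End T\times\End T',\qquad \fr=\Hom(T,T'),
\]
and $\fr$ is an ideal of square zero.

For $\gamma\in\fr^*$, consider the map $\fq\to\fr^*$ given by
$q\mapsto\gamma([q,-])$. Let $\fq_\gamma$ be its kernel and $c(\gamma)$ the
dimension of its cokernel. We claim that for
$\xi=(\eta,\gamma)\in\fq^*\oplus\fr^*$,
\begin{equation}\label{rais}
\dim A_\xi=\dim(\fq_\gamma)_{\eta}+c(\gamma),
\end{equation}
where $\eta$ is restricted to the algebra $\fq_\gamma$. Indeed, an element
$q+x$ with $q\in\fq$ and $x\in\fr$ lies in $A_\xi$ if and only if
$q\in\fq_\gamma$ and $\eta([q,-])=-\gamma([x,-])$ on $\fq$. The functionals
$\gamma([x,-])$ are exactly those that vanish on $\fq_\gamma$. So the equation
can be solved for $x$ exactly when $q\in(\fq_\gamma)_\eta$. The solutions then
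form an affine space of dimension $c(\gamma)$. This proves \eqref{rais}, which
is the formula of Ra\"\i s. It shows that $\ind A=1$ if and only if some
$\gamma$ has $c(\gamma)=0$ and $\ind\fq_\gamma=1$.

The subcategory $\cD'\subset\cD$ generated by $P_1,\dots,P_{s-1}$ is admissible
and has a Serre functor $\sigma$ \cite{BoK}. Let $P_0$ be the left mutation of
$P_s$ through $\cD'$. It is an exceptional object with $\Hom^*(\cD',P_0)=0$, and
there is a triangle $P'\to P_s\to P_0\to P'[1]$ with $P'\in\cD'$. Since
$\Hom^*(P_s,\cD')=0$, we have natural isomorphisms for $Y\in\cD'$:
\begin{align*}
\Hom^n(P_0,\sigma Y)&\cong\Hom^{n-1}(P',\sigma Y)\\
&\cong\Hom^{1-n}(Y,P')^*\cong\Hom^{1-n}(Y,P_s)^* .
\end{align*}
Hence $(P_0,\sigma P_1,\dots,\sigma P_{s-1})$ realizes the new word. Moreover,
$\Hom(P_0^{a_s},\sigma T)=0$ and $\Ext^1(P_0^{a_s},\sigma T)\cong\fr^*$,
compatibly with the actions of $\End T$ and $\End T'$.

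The new class $\cF$ consists of the extensions $U_\gamma$ of $P_0^{a_s}$ by
$\sigma T$, for $\gamma\in\fr^*$. In \eqref{les}, the map $\partial$ is
$q\mapsto\gamma([q,-])$ up to sign. Therefore
\[
\End U_\gamma\cong\fq_\gamma,\qquad \dim\Ext^1(U_\gamma,U_\gamma)=c(\gamma).
\]
So the new realization is good if and only if $\ind A=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{correct}]
Rule (R) lowers the sum of the exponents, and each application of (C) is
followed by (R). So the algorithm terminates.

By Lemmas~\ref{stepR} and~\ref{stepC}, it remains to check rule (S). There all
$\langle v_i,v_j\rangle$ vanish, so the $P_j$ are mutually orthogonal. The only
object of $\cF$ has endomorphism algebra $\prod_j\operatorname{Mat}_{a_j}(k)$,
whose index is $\sum a_j$. Thus the realization is good exactly when the
algorithm accepts.

Finally, all letters that occur are primitive vectors. Indeed, in rule (R) we
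have $\langle y_n,y_{n+1}\rangle=\pm h$. So a prime dividing $y_{n+1}$ divides
$h$, and hence divides $y_{n-1}=hy_n-y_{n+1}$. Primitivity follows by induction.
The sum $\sum a_jv_j$ never changes. If the algorithm accepts, this sum is a
single letter, so $\gcd(r,d)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduced}]
By Section~\ref{core}, we may assume that $E=E_m$ with $m\geq5$. The existence
criterion is Theorem~\ref{correct}. The determinant map is injective by
Proposition~\ref{generic} and surjective by Corollary~\ref{criterion}.
\end{proof}

\section{Examples and remarks}\label{examples}

\begin{exam}\label{counter}
Let $m\ge5$ and $r\ge2$, and take
\[
\dd=\bigl(\lfloor r/2\rfloor,\lfloor r/2\rfloor,
\lceil r/2\rceil,\lceil r/2\rceil,1,0,\dots,0\bigr).
\]
The degree $d=2r+1$ is coprime to $r$. However,
$\sum d_i(r-d_i)\ge(r^2-1)+(r-1)\ge r^2$, which violates \eqref{tits}. So $E_m$
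has no simple bundle of this rank and multidegree. Together with
Theorem~\ref{reduced}, this proves Corollary~\ref{conj}.

The smallest case is rank two and multidegree $(1,1,1,1,1)$ on $E_5$. There the
five lines $\fn_i$ lie in the three-dimensional space $\mathfrak{sl}_2$. Any
linear relation $\sum n_i=0$ gives a nilpotent endomorphism $(z_in_i)_i$.
\end{exam}

\begin{exam}
Take $\dd=(1,\dots,1)$ on $E_m$, with $m,r\geq2$, and write $r=qm+u$ with
$0\le u<m$. Rule (R) replaces $(j,1)(1,0)^b$ by $(1,0)^{b-1}(j+1,1)$. Using this
rule and (C), we exhaust the letter $(1,0)$. There remain $u$ letters $w=(q+1,1)$
and $m-u$ letters $w'=(q,1)$, all with exponent one, and
$\langle w,w'\rangle=1$.

If $u=0$, the algorithm rejects. Otherwise one letter $w'$ absorbs all the
letters $w$ and becomes $w'+uw$. If $u=m-1$, no other letter remains, and the
algorithm accepts. If $u<m-1$, the next letter $w'$ meets $w'+uw$ with $h=u$ and
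$a=b=1$. This leads to rejection if $u\ge2$. If $u=1$, all the remaining letters
are absorbed, and the algorithm accepts.

So a simple bundle exists if and only if $r\equiv\pm1\pmod m$. The case $m=5$,
$r=7$ shows that coprimality and \eqref{tits} together are not sufficient.
\end{exam}

\begin{remk}
Theorem~\ref{fibers} does not extend to all locally planar curves with trivial
dualizing sheaf. On the Hirzebruch surface $\mathbb F_3$, consider the
anticanonical divisor $E=2C+F_1+\dots+F_5$. Here $C$ is the negative section and
the $F_j$ are distinct fibers.

Suppose that $V$ is simple of rank two, with degree $0$ on $C$ and degree $1$ on
each $F_j$, so that $d=5$. By Lemma~\ref{trace}, $V$ is balanced on each
component, and $H^1(\sEnd V|_Z)=0$ for the tree $Z=E_{\mathrm{red}}$. Then the
four-dimensional space $\End(V|_C)$ surjects onto
$\bigoplus_jH^1(\sEnd V|_{F_j}(-1))$. But this space has dimension five. So no
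such bundle exists.
\end{remk}

\begin{remk}
Coprimality cannot be added to Theorem~\ref{unique}. Let $F$ be an elliptic
curve and $\cN$ a line bundle of degree zero with $\cN^2\not\cong\oo_F$. The
double curve $E$ with structure sheaf $\oo_F\oplus\cN$ has genus one. Let $W$ be
a stable bundle of rank two and degree one on $F$. Its pull-back to $E$ has
endomorphism algebra $\End W\oplus\Hom(W,W\otimes\cN)=k$, and $r=d=2$.

The first paragraph of Section~\ref{surfaces} shows that coprimality is
necessary on every smoothable curve of genus one. We do not know whether it is
necessary on non-smoothable curves with trivial dualizing sheaf.
\end{remk}

\section{Properties of simple vector bundles}\label{properties}

Let $E$ again be any curve of genus one. The determinant map is injective by
Proposition~\ref{generic}. We prove the remaining parts of Theorem~\ref{unique}.

\subsection{The universal bundle}

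\begin{prop}
The image $\Lambda$ of $\cM_E(r,\dd)$ in $\Pic^{\dd}(E)$ is open. There is a
family $\cP$ of simple bundles on $E\times\Lambda$ with the following property.
Let $\cV$ be a family of simple bundles of rank $r$ and multidegree $\dd$ over a
scheme $T$ of finite type. Then $\cV\cong(\mathrm{id}\times f)^*\cP$, up to a
line bundle from $T$, for a unique morphism $f\colon T\to\Lambda$, namely
$f=\det\cV$.
\end{prop}

\begin{proof}
Let $\cV,\cW$ be two families of simple bundles of rank $r$ which define the same
morphism $T\to\Pic^{\dd}(E)$. By Proposition~\ref{generic} and
Lemma~\ref{rigid}, they are isomorphic locally on $T$. By simplicity and base
change, the direct image of $\sEnd\cV$ on $T$ is $\oo_T$. Hence $\cV$ and $\cW$
differ by a line bundle from $T$. It therefore suffices to construct a family
over $\Lambda$ whose determinant map is the inclusion.

Take finitely many points $L_j\in\Lambda$ and an affine open set
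$T\subset\Pic^{\dd}(E)$ containing them. Let $\cL$ be a Poincar\'e bundle on
$E\times T$. Present the corresponding simple bundles as in Lemma~\ref{serre},
with the same $H$. Since $H^1$ is right exact on a relative curve, the map
\[
H^1(E\times T,\cL^{-1}\otimes H^{-r})\longrightarrow
\textstyle\bigoplus_jH^1(E,L_j^{-1}\otimes H^{-r})
\]
is surjective. So the extension classes lift, and we obtain a family over $T$
with determinant $\cL$ which is simple at the points $L_j$. After shrinking $T$,
all its members are simple. In particular $\Lambda$ is open.

Since $\Lambda$ is an irreducible curve, it is covered by two such open sets
$T_1,T_2$. On $T_1\cap T_2$ the two families differ by a line bundle. This line
bundle extends to the smooth curve $T_2$. After twisting by the extension, the
families glue to $\cP$.
\end{proof}

\subsection{Tensor products}
Let $V$ be simple of rank $r$, and let $\cN\in\Pic^0(E)$. Then $V\otimes\cN$ is
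simple with determinant $\det V\otimes\cN^r$. By Proposition~\ref{generic}, it is
isomorphic to $V$ if and only if $\cN^r\cong\oo_E$. The $r$-th power map of
$\Pic^0(E)$ is surjective, unless $\Pic^0(E)\cong\mathbb G_a$ and $p\mid r$. In
that case it is zero. This proves part (ii) of Theorem~\ref{unique}.\qed

\begin{remk}
The exception already occurs for the fibers II, III and IV, so the transitivity
statement of \cite{BDG} needs the assumption $p\nmid r$ for these curves.
Theorems~\ref{fibers} and~\ref{reduced} show that the determinant map is
bijective even in the exceptional case.
\end{remk}

\begin{thebibliography}{BuDG}

\bibitem[Ati]{Ati} M.~F. Atiyah, \emph{Vector bundles over an elliptic curve},
Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem[BD]{BD} L.~Bodnarchuk, Yu.~Drozd, \emph{One class of wild but
brick-tame matrix problems}, J. Algebra \textbf{323} (2010), 3004--3019.

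\bibitem[BDG]{BDG} L.~Bodnarchuk, Yu.~Drozd, G.-M. Greuel, \emph{Simple vector
bundles on plane degenerations of an elliptic curve}, Trans. Amer. Math. Soc.
\textbf{364} (2012), 137--174.

\bibitem[BoK]{BoK} A.~Bondal, M.~Kapranov, \emph{Representable functors, Serre
functors, and mutations}, Math. USSR-Izv. \textbf{35} (1990), 519--541.

\bibitem[BLR]{BLR} S.~Bosch, W.~L\"utkebohmert, M.~Raynaud, \emph{N\'eron
models}, Springer, 1990.

\bibitem[Bri]{Bri} T.~Bridgeland, \emph{Fourier--Mukai transforms for elliptic
surfaces}, J. Reine Angew. Math. \textbf{498} (1998), 115--133.

\bibitem[BuDG]{BuDG} I.~Burban, Yu.~Drozd, G.-M. Greuel, \emph{Vector bundles on
singular projective curves}, in: Applications of algebraic geometry to coding
theory, physics and computation, Kluwer, 2001, 1--15.

\bibitem[BK]{BK} I.~Burban, B.~Kreu\ss ler, \emph{Vector bundles on degenerations
of elliptic curves and Yang--Baxter equations}, arXiv:0708.1685; Mem. Amer. Math.
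Soc. \textbf{220} (2012), no.~1035.

\bibitem[Cat]{Cat} F.~Catanese, \emph{Pluricanonical-Gorenstein-curves}, in:
Enumerative geometry and classical algebraic geometry, Progr. Math. \textbf{24},
Birkh\"auser, 1982, 51--95.

\bibitem[DW]{DW} H.~Derksen, J.~Weyman, \emph{On the canonical decomposition of
quiver representations}, Compositio Math. \textbf{133} (2002), 245--265.

\bibitem[Fri]{Fri} R.~Friedman, \emph{Vector bundles and $SO(3)$-invariants for
elliptic surfaces}, J. Amer. Math. Soc. \textbf{8} (1995), 29--139.

\bibitem[HR]{HR} D.~Happel, C.~M. Ringel, \emph{Tilted algebras}, Trans. Amer.
Math. Soc. \textbf{274} (1982), 399--443.

\bibitem[HW]{HW} D.~Hughes, J.~Waschb\"usch, \emph{Trivial extensions of tilted
algebras}, Proc. London Math. Soc. (3) \textbf{46} (1983), 347--364.

\bibitem[Kac]{Kac} V.~G. Kac, \emph{Infinite root systems, representations of
graphs and invariant theory}, Invent. Math. \textbf{56} (1980), 57--92.

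\bibitem[Lan]{Lan} S.~G. Langton, \emph{Valuative criteria for families of vector
bundles on algebraic varieties}, Ann. of Math. (2) \textbf{101} (1975), 88--110.

\bibitem[Oda]{Oda} T.~Oda, \emph{Vector bundles on an elliptic curve}, Nagoya
Math. J. \textbf{43} (1971), 41--72.

\bibitem[Opp]{Opp} S.~Opper, \emph{Spherical objects, transitivity and
auto-equivalences of Kodaira cycles via gentle algebras}, arXiv:2011.08288.

\bibitem[Pen]{Peng} J.~Peng, \emph{Fixed-determinant Quot schemes on genus-one
curves}, arXiv:2612.22593.

\bibitem[Ra\"\i]{Rai} M.~Ra\"\i s, \emph{L'indice des produits semi-directs
$E\times_\rho\mathfrak g$}, C. R. Acad. Sci. Paris S\'er. A \textbf{287} (1978),
195--197.

\bibitem[ST]{ST} P.~Seidel, R.~Thomas, \emph{Braid group actions on derived
categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001), 37--108.

\bibitem[Smy]{Smy} D.~I. Smyth, \emph{Modular compactifications of the space of
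pointed elliptic curves I}, Compos. Math. \textbf{147} (2011), 877--913.

\end{thebibliography}

\end{document}
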